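# Torsion of prime power order, isogenies and Hecke fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a prime $p$. One expects the $p$-primary torsion of an elliptic curve over a number field of degree $d$ to have order $O(d)$. We show that this can fail only if the Jacobians $J_0(p^n)$ have infinitely many simple factors without complex multiplication, of even sign and positive rank, whose dimension is within a constant factor of the smallest possible. A constant-factor improvement of Brumer's lower bound for Hecke fields therefore gives the optimal form of Manin's theorem. It also gives a linear bound for cyclic $p$-power isogenies over fields of odd degree.

## Introduction

This article concerns the dependence on the base field in uniform bounds for torsion points and isogenies of elliptic curves. We first show that a curve which violates the expected bound at a prime $p$ produces a very special newform (Theorem I). We then reduce the optimal bound to a statement about Hecke fields alone (Theorem II).

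Throughout, $p$ is a fixed prime, $K$ is a number field of degree $d$ and $E$ is an elliptic curve over $K$. We fix embeddings of $\overline{\mathbb Q}$ into $\mathbb C$ and $\overline{\mathbb Q}_p$, and write $\chi$ for the $p$-adic cyclotomic character.

The starting point is the following theorem, which Manin [Man] had proved for a fixed field.

**Theorem (Kamienny–Mazur [KM], Frey [Fr]).** *The order of $E(K)[p^\infty]$ is bounded in terms of $p$ and $d$.*

Merel [Me] removed the dependence on $p$. The explicit bounds of Oesterlé and Parent [Pa] are exponential in $d$. This is the origin of the term $(1+3^{6d_Kh_K})^2$ in David's irreducibility criteria [Da]. Far smaller bounds hold for curves with integral $j$-invariant [HS] or with complex multiplication [CP]. They suggest the following problem.

**Question.** *Is $\#E(K)[p^\infty]=O_p(d)$?*

No better exponent is possible, since a curve with complex multiplication acquires all its $p^n$-torsion in degree $O(p^{2n})$.

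**Notations.** For a newform $f$ of weight 2 and trivial character, $\mathbb Q(f)$ is its Hecke field and $A_f$ is the associated abelian variety. We call $f$ *exceptional* if its level is a power of $p$, it has no complex multiplication, its root number is $+1$, and $A_f(\mathbb Q)$ is infinite.

We say that $K$ has *no quadratic step* if it has no subfields $L'\subset L$ with $[L:L']=2$. This holds whenever $d$ is odd.

Let $q_0$ be the least prime congruent to $-1$ modulo $8p$, and put
$$C_1(p)=1000\,p^2(q_0+1)^2,\qquad C(p)=p^{75}C_1(p).$$

**Theorem I.** *For every prime $p$ there is a constant $B(p)$ with the following property. Let $\nu\ge3$ be an integer, and suppose that one of the following holds.*

1. *$\#E(K)[p^\infty]\ge C(p)\,p^\nu d$.*
2. *$K$ has no quadratic step, $E$ has no complex multiplication, and $E$ has a cyclic $K$-isogeny of degree $p^n\ge C_1(p)\,p^\nu d$.*

*Then there is an exceptional newform $f$ of some level $p^m$, with $m\ge\nu$ and $[\mathbb Q(f):\mathbb Q]\le B(p)\,p^{m/2}$.*

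Brumer [Br] showed that every newform of level $p^m$ and trivial character satisfies $[\mathbb Q(f):\mathbb Q]\gg_p p^{m/2}$, because $\mathbb Q(f)$ contains a large real cyclotomic field. In the absence of complex multiplication, conjectures of Maeda type predict degrees of order $p^m$. Theorem I immediately shows that much less suffices.

**Theorem II (Two linear bounds).** *Suppose that, for all large $m$, every newform of weight 2, level $p^m$ and trivial character without complex multiplication satisfies $[\mathbb Q(f):\mathbb Q]>B(p)\,p^{m/2}$. Then:*

1. *$\#E(K)[p^\infty]=O_p(d)$ for all $K$ and $E$;*
2. *if $K$ has no quadratic step and $E$ has no complex multiplication, every cyclic $K$-isogeny of $E$ of $p$-power degree has degree $O_p(d)$.*

**Remarks.**

1. Theorem I is unconditional. The hypothesis of Theorem II is not proved here, so this article falls short of answering the Question. The results are not uniform in $p$, and $B(p)$ is not computed.
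2. The growth of Hecke fields along $p$-adic families was studied by Hida [Hi] in the ordinary case. The hypothesis of Theorem II is of the same nature, without ordinarity.
3. An essential input is Jin's recent theorem [Ji]: $L(g,k/2)\ne0$ for every cuspidal eigenform $g$ of level one and weight $k\equiv0 \pmod 4$.

In Section 1 we count the exceptional newforms. As in Calegari–Emerton [CE], the method is to find a torsion module over an Iwasawa algebra. Jin's theorem shows that our module is torsion.

In Section 2 we describe the points of small degree on $X_0(p^n)$ when there is no exceptional form of level $p^n$. The device of killing a divisor class by a Hecke operator and comparing with the gonality comes from work on $X_1(p)$; see [DKSS] and [DS].

In Section 3 we derive the torsion bound from the Galois action on the isogeny tree, an action used by Elkies [El] to study $\mathbb Q$-curves.

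## 1. Exceptional newforms

### 1.1. Galois cohomology

Let $G_S$ be the Galois group of the maximal extension of $\mathbb Q$ unramified outside $p$ and $\infty$. Let $g$ be a newform of weight $2r+2$, trivial character and level a power of $p$ (possibly 1). It has a two-dimensional $p$-adic representation $(\rho_g,V_g)$ of $G_S$ with determinant $\chi$ and $\operatorname{tr}\rho_g(\mathrm{Frob}_q)=q^{-r}a_q(g)$. This representation is absolutely irreducible, by a theorem of Ribet. Put $h(g)=\dim H^1(G_S,V_g)$.

We use two results on the Bloch–Kato Selmer group $H^1_f(\mathbb Q,V_g)\subset H^1(G_S,V_g)$.

- (Kato, [Ka], Theorem 14.2.) It vanishes if $L(g,r+1)\ne0$.
- (Nekovář, [Ne], Theorems 1.4 and 4.3, over $\mathbb Q$.) If $g$ has weight 2 and no complex multiplication, its dimension is even exactly when the root number is $+1$.

**Lemma 1.** *If $f$ is exceptional, then $h(f)\ge2$. If $g$ has level one and weight divisible by 4, then $h(g)\le1$.*

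*Proof.* The Selmer group of $f$ is nonzero by Kummer theory, and its dimension is even.

The Selmer group of $g$ vanishes by the theorems of Jin and Kato. Hence $H^1(G_S,V_g)$ injects into $H^1(\mathbb Q_p,V_g)/H^1_f(\mathbb Q_p,V_g)$. By purity $H^0(\mathbb Q_p,V_g)=0$, and by duality $H^2(\mathbb Q_p,V_g)=0$. The two local groups therefore have dimensions 2 and 1. ∎

### 1.2. A module over the Iwasawa algebra

**Notations 1.1.** Let $\Gamma=\mathrm{PSL}_2(\mathbb Z)$, viewed inside $\mathcal K=\mathrm{PGL}_2(\mathbb Z_p)$. Let $\mathcal K_m$ be the principal congruence subgroup of level $p^m$. Put $\Lambda^\circ=\mathbb Z_p[[\mathcal K]]$, $\Lambda=\Lambda^\circ[1/p]$, and
$$M=H^1(\Gamma,\Lambda),$$
where $\Gamma$ acts by left multiplication. Thus $M$ is a right $\Lambda$-module. Let $W_r$ be the representation $\mathrm{Sym}^{2r}\otimes\det^{-r}$ of $\mathcal K$.

The group $\Gamma$ is the free product of subgroups $\Gamma_2$ and $\Gamma_3$ of orders 2 and 3. So $H^1(\Gamma,W)=W/(W^{\Gamma_2}+W^{\Gamma_3})$ for every $\mathbb Q[\Gamma]$-module $W$. It follows that $M$ is finitely generated and that
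$$M\otimes_\Lambda W=H^1(\Gamma,W)\tag{1}$$
for every finite-dimensional continuous representation $W$ of $\mathcal K$.

For each prime $q\ne p$, the Hecke operator $T_q$ acts on $M$, compatibly with (1). It preserves the image $M^\circ$ of $H^1(\Gamma,\Lambda^\circ)$. Let $\mathbb T$ be the closure of $\mathbb Z_p[T_q:q\neq p]$ in the compact metrizable ring $\mathrm{End}_{\Lambda^\circ}(M^\circ)$. It acts continuously on the spaces (1).

After extension of scalars to $\overline{\mathbb Q}_p$, the Eichler–Shimura isomorphism describes two families of these spaces.

- $H^1(\Gamma,W_r)$ is the sum of one Eisenstein line and of eigenspaces attached to the cuspidal eigenforms of level one and weight $2r+2$.
- $H^1(\Gamma,\mathbb Q_p[\mathcal K/\mathcal K_m])$ has $\bigoplus_f\pi_{f,p}^{\mathcal K_m}$ as a Hecke direct summand. Here $f$ runs over the newforms of weight 2, trivial character and $p$-power level, and $\pi_{f,p}$ is the local component at $p$.

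Each form $g$ in either list defines a continuous homomorphism $x_g:\mathbb T\to\overline{\mathbb Q}_p$ with $x_g(T_q)=\operatorname{tr}\rho_g(\mathrm{Frob}_q)$.

**Definition 1.2.** Let $\mathfrak a$ be the intersection of the kernels of the $x_f$, for $f$ exceptional. Put $N=M/\mathfrak aM$.

### 1.3. The forms of level one

**Proposition 1.3.** *If $g$ has level one and weight divisible by 4, then $x_g(\mathfrak a)\ne0$.*

*Proof.* Forms of $p$-power level give only finitely many semisimple representations modulo $p$ (see [AS]). So some open normal subgroup $G_1$ of $G_S$ has pro-$p$ image under all our representations. Let $G'$ be the quotient of $G_S$ by the kernel of the map from $G_1$ to its maximal pro-$p$ quotient. All our representations, and all their cocycles, factor through $G'$. This group has finitely many topological generators $\sigma_1,\dots,\sigma_s$.

Let $A=\mathbb Z_p[[G']]$. For each $\xi\in A$ there is $T_\xi\in\mathbb T$ such that $x_\phi(T_\xi)=\operatorname{tr}\rho_\phi(\xi)$ for all the forms $\phi$ under consideration. For $\xi\in G'$, take a limit point of operators $T_q$ with $\mathrm{Frob}_q\to\xi$. The general case follows by linearity and compactness.

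Let $\mathcal R$ be the left module of all $(\xi_i)\in A^s$ with $\sum\xi_i(\sigma_i-1)=0$. The cocycles with values in $V_\phi$ correspond to the vectors $(v_i)\in V_\phi^s$ such that $\sum\rho_\phi(\xi_i)v_i=0$ for all $(\xi_i)\in\mathcal R$. They form a space $Z$ of dimension $2+h(\phi)$.

As $\rho_\phi$ is absolutely irreducible, the tuples $(\rho_\phi(\xi_i))$ span $\mathrm{Hom}(V_\phi^s/Z,V_\phi)$. Consider the matrix $(T_{\xi_i\sigma})$, with rows indexed by $\mathcal R$ and columns by the pairs $(i,\sigma)$ with $\sigma\in G'$. Its image under $x_\phi$ has rank $4s-4-2h(\phi)$.

By Lemma 1, this rank is at least $4s-6$ for $g$, and at most $4s-8$ for every exceptional form. Some minor of size $4s-6$ therefore lies in $\mathfrak a$ and is not killed by $x_g$. ∎

**Lemma 2.** *If $\lambda\in\Lambda$ acts on $W_r$ with rank at most 1 for every odd $r$, then $\lambda=0$.*

*Proof.* Regard $\lambda$ as a bounded measure on $\mathcal K$, and suppose that it is nonzero.

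Let $L/\mathbb Q_p$ be the unramified cubic extension, and let $\xi\in\mathcal O_L$ generate its residue field. For $x=\begin{pmatrix}a&b\\c&e\end{pmatrix}\in\mathcal K$, put
$$z(x)=\frac{a\xi+b}{c\xi+e},\qquad J(x)=\frac{(c\xi+e)^2}{\det x}\in\mathcal O_L^\times .$$
The function $z$ is injective, because $\xi$ has degree 3. By Kaplansky's $p$-adic Weierstrass theorem, the polynomials in $z$ are dense in the continuous functions $\mathcal K\to L$.

Let $w=(\xi,1)^{2r}\in W_r\otimes L$. Up to nonzero constants, the coordinates of $xw$ are the $z(x)^iJ(x)^r$ for $0\le i\le 2r$. For $k\in\mathcal K$ and $r$ odd, the vectors $\lambda w$ and $\lambda kw$ are linearly dependent. Take $r=1+2\cdot j!$ with $j\to\infty$, so that $J^r\to J$ uniformly. We find that $\lambda$ and $\lambda k$ are dependent on the functions $z^iJ$, hence as measures.

So $\lambda k=c(k)\lambda$ for all $k$. Choose an open normal subgroup $\mathcal K'$ one of whose cosets has nonzero measure. Then $c=1$ on $\mathcal K'$, so $\lambda$ is $\mathcal K'$-invariant. Subdividing that coset gives sets of unbounded measure, a contradiction. ∎

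### 1.4. Counting

**Proposition 1.4.** *There is a constant $B(p)$ such that, for every $n$, at most $B(p)p^{n/2}$ newforms of level $p^n$ are exceptional. Each of them satisfies $[\mathbb Q(f):\mathbb Q]\le B(p)p^{n/2}$.*

*Proof.* By Proposition 1.3, $\dim N\otimes_\Lambda W_r\le1$ for odd $r$. So any element in the image of a homomorphism $N\to\Lambda$ acts on these $W_r$ with rank at most 1. Lemma 2 gives $\mathrm{Hom}_\Lambda(N,\Lambda)=0$.

The ring $\Lambda_2=\mathbb Z_p[[\mathcal K_2]][1/p]$ is a Noetherian domain, and $\mathrm{Hom}_{\Lambda_2}(N,\Lambda_2)\simeq\mathrm{Hom}_\Lambda(N,\Lambda)$. Hence $N$ is a finitely generated torsion $\Lambda_2$-module. The group $\mathcal K_2$ is uniform of dimension 3. By Harris's theorem [Ha], the $\mathcal K_m$-coinvariants of such a module have dimension $O(p^{2m})$. Since $\mathfrak a$ kills the summands attached to exceptional forms,
$$\sum_{f\text{ exceptional}}\dim\pi_{f,p}^{\mathcal K_m}=O(p^{2m}).$$

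Suppose that the level of $f$ divides $p^{2m}$. Its new vector is fixed by a diagonal conjugate of $\mathcal K_m$, which is normalized by the matrices $\begin{pmatrix}1&b\\0&1\end{pmatrix}$ with $b\in p^{-m}\mathbb Z_p$. In the Kirillov model the new vector vanishes nowhere on $\mathbb Z_p^\times$. Its translates by these matrices therefore span a space of dimension at least $p^{m-1}(p-1)$. This gives the count.

The last assertion holds because the Galois conjugates of an exceptional form are exceptional. ∎

*In the rest of the text we fix $\nu\ge3$ and assume that no newform of level $p^m$ with $m\ge\nu$ is exceptional.* By Proposition 1.4, Theorem I follows if we show that neither of its two conditions can hold. Put
$$c_0=\big(C_1(p)\,p^\nu\big)^{-1}.$$

## 2. Points of small degree on $X_0(p^n)$

### 2.1. The isogeny tree

Suppose that $E$ has no complex multiplication. The $j$-invariants of the curves linked to $E$ by isogenies of $p$-power degree form a $(p+1)$-regular tree $\mathcal T$. It is the tree of homothety classes of lattices in $V_pE$.

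A *path* of length $n$ is a sequence $\gamma=(x_0,\dots,x_n)$ of adjacent vertices without backtracking. It determines a point of $X_0(p^n)$, and is determined by that point. We write $\deg\gamma$ for the number of its Galois conjugates.

**Definition 2.1.** A path $\gamma$ is *inert* if $\deg\gamma=p\deg\gamma'$, where $\gamma'$ is obtained by removing one of its two endpoints. It is *reversible* if some element of $G_{\mathbb Q}$ sends it to $(x_n,\dots,x_0)$. Its *interior* is $(x_1,\dots,x_{n-1})$.

### 2.2. The two possible types

**Proposition 2.2.** *Let $\gamma$ be a path of length $n$ with $\deg\gamma\le c_0p^n$. Then $n\ge\nu$, and either $\gamma$ is inert or its interior is reversible.*

*Proof.* The first assertion follows from $\deg\gamma\ge1$.

Let $D$ be the sum of the conjugates of $\gamma$. Let $w$ be the Atkin–Lehner involution, which reverses paths. Let $\pi_1,\pi_2:X_0(p^n)\to X_0(p^{n-1})$ forget the last and the first vertex, and put $R_i=\pi_i^*\pi_{i*}$. These two correspondences commute, and $R_i/p$ acts on cusp forms as the orthogonal projector onto the image of $\pi_i^*$. So
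$$\Pi=(p-R_1)(p-R_2)$$
acts as $p^2$ times the projector onto the new subspace. It commutes with $w$. Put $Z=\Pi(D-wD)$, a rational divisor of degree zero.

*The divisor $Z$ vanishes.* Its class lies in the part of $J_0(p^n)$ attached to newforms of level $p^n$ with $w=-1$, that is, with root number $+1$.

Write $q=q_0$. This prime is inert in every imaginary quadratic field unramified outside $p$, so $T_q$ kills the forms with complex multiplication. The remaining forms are not exceptional, so $T_qZ$ is torsion. The operator $T_q-q-1$ kills $J_0(p^n)(\mathbb Q)_{\rm tors}$, by reduction modulo the odd prime $q$ and the Eichler–Shimura relation. Hence
$$Z'=(T_q-q-1)T_qZ$$
is principal. Its positive part has degree at most $8p^2(q+1)^2\deg\gamma\le0.008\,p^n$. By Abramovich [Ab], the gonality of $X_0(p^n)$ is at least $\frac7{800}p^n$. So $Z'=0$.

On points without complex multiplication, the graph of $T_q$ is a union of infinite regular trees. The adjacency operator of such a tree has no nonzero eigenfunction of finite support. Therefore $Z=0$.

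*Conclusion.* The paths with the same interior as $\gamma$ form a $p\times p$ grid, indexed by their two endpoints. Suppose that this interior is not reversible. Then $wD$ does not meet the grid, so $\Pi$ kills the restriction $F$ of $D$ to it.

This means that $F$ is the sum of a function of the first endpoint and a function of the last. As $F$ takes only the values 0 and 1, one of these functions is constant. So all $p$ choices of one endpoint give conjugates of $\gamma$, and $\gamma$ is inert. ∎

**Proposition 2.3.** *Let $\varepsilon\le c_0$, and let $\gamma$ be a path of length $n$ with $\deg\gamma\le\varepsilon p^n$. Then $\gamma$ has a reversible subpath of some length $l\ge1$ and of degree at most $\varepsilon p^{l+2}$.*

*Proof.* Take a shortest subpath $\delta$ with $\deg\delta\le\varepsilon p^{\mathrm{length}(\delta)}$. It is not inert. By Proposition 2.2, its interior has the required properties. ∎

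### 2.3. Fields with no quadratic step

Under condition 2 of Theorem I, the isogeny gives a path defined over $K$ of degree at most $c_0p^n$. Let $L\subset K$ be generated by the vertices of a reversible subpath of positive length. An element reversing this subpath induces an automorphism of $L$ of order 2. So $K$ has a quadratic step, and condition 2 cannot hold.

## 3. Torsion points

Write $E(K)[p^\infty]\simeq\mathbb Z/p^a\times\mathbb Z/p^b$ with $a\le b$, and put $n=a+b$. Let $\varepsilon=p^{-75}c_0$. We suppose that condition 1 holds, that is $d\le\varepsilon p^n$, and seek a contradiction.

### 3.1. Curves with complex multiplication

Suppose that $E$ has complex multiplication by an order of a field $L$. In this subsection only, define $a$ and $b$ over $KL$, which can only increase them. Two facts are recorded in [CP]: the field $KL(E[p^b])$ has degree at most $p^{b-a}$ over $KL$, and it contains the ray class field of $L$ modulo $p^b$. The latter has degree at least $p^{2b}/24$ over $L$. Hence $p^{a+b}\le24d$, a contradiction.

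From now on $E$ has no complex multiplication.

### 3.2. Coordinates at a centre of symmetry

Choose a basis $e_1,e_2$ of $T_pE$ in which $G_K$ acts by matrices $\begin{pmatrix}A&B\\C&D\end{pmatrix}$ with
$$A\equiv1,\ C\equiv0\pmod{p^b},\qquad B\equiv0,\ D\equiv1\pmod{p^a}.\tag{2}$$
Let $x_j$ be the class of the lattice $\mathbb Z_pe_1+p^j\mathbb Z_pe_2$. The path $\gamma=(x_{-a},\dots,x_b)$ is fixed by $G_K$.

By Proposition 2.3, it has a reversible subpath, with centre $z\in\frac12\mathbb Z$ say. For $j\in z+\mathbb Z$, write $\mu_j=(x_{z-j},\dots,x_{z+j})$. Thus some $\sigma\in G_{\mathbb Q}$ reverses a subpath $\mu_m$ of $\gamma$, and
$$\deg\mu_m\le p^2\varepsilon\,p^{2m}.$$

**Notations 3.1.** The stabilizer of $\mathcal T$ in $G_{\mathbb Q}$ acts on $\mathcal T$ through $\mathrm{PGL}(V_pE)$: one composes $g:V_pE\to V_p(E^g)$ with an isogeny $E^g\to E$. Let $G_z$ be the stabilizer of the point $z$, which is a vertex or the midpoint of an edge.

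Conjugating by $\mathrm{diag}(p^z,1)$, we obtain a homomorphism $G_z\to\mathrm{PGL}_2(\mathbb Z_p[\sqrt p])$. Let $U$ be the kernel of its reduction modulo $p^2$. It is normal in $G_z$, of index less than $p^{12}$. Each $g\in U$ is represented by a unique matrix
$$\begin{pmatrix}1&u'\\u&\theta\end{pmatrix}=1+Y,\qquad v(u),\ v(u'),\ v(\theta-1)\ge2,$$
where $v(p)=1$. The valuations of $u$ and $u'$, when finite, lie in $z+\mathbb Z$.

For a subgroup $H$ of $G_{\mathbb Q}$, we put $H^0=H\cap\ker\chi$.

For $x,y\in p^z\mathbb Q_p$ of positive valuation, the lines through $e_1+p^zxe_2$ and $p^{-z}ye_1+e_2$ define two ends of $\mathcal T$, on opposite sides of $z$. The vertices at distance $j$ from $z$ towards these ends depend exactly on $x$ and $y$ modulo $p^j$. The path $\gamma$ corresponds to $x=y=0$. An element of $U$ acts by the isometries
$$x\mapsto\frac{u+\theta x}{1+u'x},\qquad y\mapsto\frac{u'+y}{\theta+uy}.$$

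**Lemma 3.** *For $g\in U$ and an integer $r\geq 1$, the element $g^r$ is represented by $1+c_rY$, with $c_r\in\mathbb Z_p$ and $v(c_r)=v(r)$.*

*Proof.* We have $Y^2=(\theta-1)Y+uu'$. So $Y^k=a_k+b_kY$ with $v(b_k)\ge2(k-1)$. For $k\ge2$, we get $v\big(\binom rkb_k\big)\ge v(r)-v(k)+2(k-1)>v(r)$. Now expand $(1+Y)^r$. ∎

In particular, if $v(u)\le j$, the powers of $g$ carry $x=0$ to every class modulo $p^j$ of valuation at least $v(u)$. The same holds for $u'$ and $y$.

For a path $\delta$ through $z$ with Galois stabilizer $G_\delta$, we have
$$\deg\delta=[G_{\mathbb Q}:G_z]\cdot e(\delta)\cdot|U\delta|,\qquad e(\delta)=[G_z:UG_\delta]<p^{12}.\tag{3}$$
The integer $e(\delta)$ does not decrease when $\delta$ is extended.

**Definition 3.2 (Radius $i$).** Let $i\le m$ be the largest element of $z+\mathbb Z$ such that
$$\min(v(u),i)=\min(v(u'),i)\quad\text{for all }g\in U.\tag{4}$$

**Proposition 3.3.** *We have $\deg\mu_i\le p^{14}\varepsilon\,p^{2i}$. In particular $i>30$.*

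*Proof.* We may suppose that $i<m$. Then some $g\in U$ fixes $\mu_i$ and exactly one endpoint of $\mu_{i+1}$. The element $\sigma g\sigma^{-1}$ fixes $\mu_i$ and exactly the other endpoint.

Let $i\le j<m$. By Lemma 3, the $p^{j-i}$-th powers of these two elements fix $\mu_j$ and act transitively on its $p^2$ extensions by one step at each end. So $|U\mu_m|\ge p^{2(m-i)}|U\mu_i|$, and (3) gives the bound. The last assertion follows from $\deg\mu_i\ge1$. ∎

### 3.3. A large orbit over the cyclotomic tower

Let $H$ be the stabilizer of $\mu_i$ in $U$. Let $t$ be the minimum of $v(\theta-1)$ on $H$, and put $t'=\min(t,i)$.

**Proposition 3.4.** *The orbit of $x_{z+i}$ under $U^0$ has at least $p^{t'-28}$ elements.*

*Proof.* For $v(y)\ge i-t'+1$ and $j\le i$, let $\delta_j(y)$ be the path of radius $j$ centred at $z$ with coordinates $(0,y)$. We show that $\delta_{i-12}(y)$ is reversible for every such $y$.

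Let $g\in U$, and let $k$ be the common value in (4). Then $g^{p^{i-k}}\in H$, so $v(\theta-1)\ge t-i+k$. The element $g$ moves $y$ by a unit multiple of
$$u'-(\theta-1)y-uy^2,$$
and the last two terms have valuation greater than $k$. Consequently each endpoint of $\delta_j(y)$, taken alone, has the same stabilizer in $U$ as $\mu_j$.

By (3) and Proposition 3.3, for $i-11\le j\le i$ we have
$$\deg\delta_j(y)\le p^{50}\varepsilon\,p^{2j}\le c_0\,p^{2j}.$$
Removing one endpoint does not change the size of the $U$-orbit. So if $\delta_j(y)$ is inert, then $e(\delta_j(y))\ge p\,e(\delta_{j-1}(y))$. This cannot happen for all twelve values of $j$. By Proposition 2.2, some $\delta_{j-1}(y)$ is reversible, and hence so is $\delta_{i-12}(y)$.

Put $x=x_{z+i-12}$. As $y$ varies, the other endpoint of $\delta_{i-12}(y)$ runs over at least $p^{t'-14}$ vertices. Each has the form $\tau x$, with $\tau\in G_z$ and $\tau^2x=x$.

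Let $G_{z,x}$ be the stabilizer of $x$ in $G_z$. The class of $\tau$ in $\chi(G_z)/\chi(G_{z,x})$ has order dividing 2. There are at most four such classes, because this group is a subquotient of $\mathbb Z_p^\times$. The class determines the $G_z^0$-orbit of $\tau x$, and these orbits all have the same size. So $|G_z^0x|\ge p^{t'-14}/4$.

Finally $[G_z^0:U^0]<p^{12}$, and the orbit of $x_{z+i}$ is at least as large as that of $x$. ∎

### 3.4. End of the proof

We use the inequality
$$d\ \ge\ [\mathbb Z_p^\times:\chi(G_K)]\cdot[U^0:U^0\cap G_K].\tag{5}$$

#### 3.4.1. When $t\le i-2$

Choose $\tau\in H$ with $v(\theta(\tau)-1)=t$. Modulo $p^i$, the matrix of $\tau$ is diagonal and that of $\sigma$ is antidiagonal. So the commutator $\tau'=\tau\sigma\tau^{-1}\sigma^{-1}$ lies in $H^0$ and satisfies $\theta(\tau')\equiv\theta(\tau)^2\pmod{p^i}$. Hence $v(\theta(\tau')-1)\le t+1$.

On $G_K^0$ we have $AD-BC=1$, so (2) gives $\theta=D/A\equiv1\pmod{p^b}$. By Lemma 3, the subgroup $U^0\cap G_K$ of $H^0$ has index at least $p^{b-t-1}$. By Proposition 3.4, $[U^0:H^0]\ge p^{t-28}$.

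The first factor in (5) is at least $p^{a-1}$, since $K$ contains the $p^a$-th roots of unity. Therefore $d\ge p^{n-30}$, a contradiction.

#### 3.4.2. When $t>i-2$

Now the $U^0$-orbit of $x_{z+i}$ has at least $p^{i-30}$ elements. By (4), there is $h\in U^0$ with coordinates $(u,u',1+\eta)$ such that
$$k:=v(u)=v(u')\le30.$$

Let $s\ge2$ be the least integer with $1+p^s\mathbb Z_p\subset\chi(G_K)$. The first factor in (5) is at least $p^{s-2}$, and the second is at least $|U^0\gamma|$. It suffices to prove
$$|U^0\gamma|\ge p^{\,n-s-2k-1},\tag{6}$$
since this gives $d\ge p^{n-63}$, again a contradiction.

Let $l_1\le l_2$ be the distances from $z$ to the endpoints of $\gamma$, so that $l_1+l_2=n$. Exchanging the two coordinates replaces $(u,u',\theta)$ by $(u'/\theta,u/\theta,1/\theta)$. We may therefore suppose that the short arm is the one with coordinate $x$.

The powers of $h$ give $p^{l_2-k}$ images of the long arm. This proves (6) if $l_1\le s+k+1$. Suppose then that $l_1>s+k+1$.

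Choose $g\in G_K$ with $v(\chi(g)-1)=s$. By (2), $\theta_0=\theta(g)$ is congruent to $\chi(g)^{\pm1}$ modulo $p^b$. Since $b\ge l_1>s$, we have $v(\theta_0-1)=s$. Moreover $g$ is diagonal modulo $p^{l_1}$, so $g\in U$. The element $h'=ghg^{-1}$ of $U^0$ sends $(0,0)$ to
$$\Big(\theta_0u,\ \frac{u'}{\theta_0(1+\eta)}\Big)\pmod{p^{l_1}}.$$

Choose a power $h''$ of $h$ which agrees with $h'$ on the long arm. By Lemma 3, it sends $(0,0)$ to $\big(cu,\ cu'/(1+c\eta)\big)$ for some $c\in\mathbb Z_p$. Comparing second coordinates shows that $c$ is a unit and that
$$c^{-1}\equiv\theta_0+(\theta_0-1)\eta\pmod{p^{l_1-k}}.$$
The first coordinates therefore differ by
$$u(\theta_0-c)\equiv c\,u\,(\theta_0-1)(\theta_0+1+\theta_0\eta)\pmod{p^{l_1}}.$$
The right side has valuation $k+s+v(2)$, which is less than $l_1$.

So $h''^{-1}h'\in U^0$ fixes the long arm, and its powers give at least $p^{\,l_1-k-s-1}$ images of the short arm. Together with the $p^{l_2-k}$ images of the long arm, this proves (6).

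Condition 1 is thus impossible. This completes the proof of Theorem I, and with it that of Theorem II. ∎
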